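\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Scal}{\mathbb{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\out}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title{Order algebras by counting:\\ short proofs of the basis and full abstraction theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The two theorems of Beffara's theory of order algebras are given direct
  counting proofs. The basis theorem is obtained in full generality from one
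  inclusion--exclusion identity, which diagonalises the pairing of partial
  orders. The interpretation of the finite $\pi$I-calculus is shown to be sound
  over every commutative semiring, and fully abstract over cancellative and
  idempotent ones, without the equational theory of processes. Full abstraction
  was originally stated for all semirings. That statement fails over
  $\Nat\cup\{\infty\}$, and becomes true when tests may use parallel composition
  without interaction.
\end{abstract}

\tableofcontents

\section{Introduction}

A test that records only success or failure cannot separate the parallel process
$a\mid b$ from the choice $a.b+b.a$. A test that counts executions, up to the
exchange of independent steps, can. Beffara's order algebras~\cite{oa} turn this
observation into linear algebra. A process becomes a linear combination of
finite partial orders, with coefficients in a commutative semiring $\Scal$, and
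two orders are paired by counting the ways to superpose them without creating a
cycle.

The theory has two theorems. The \emph{basis theorem} says that, modulo this
pairing, total orders form a basis when $\Scal$ is idempotent and weak total
orders form a basis when $\Scal$ is a regular ring. The \emph{full abstraction
theorem} says that two finite $\pi$I-terms pass the same quantitative tests if
and only if they have the same image in an order algebra. In~\cite{oa} both are
approached by rewriting. The first takes a relation between orders on three
points, one induction for generation, another for independence, and an embedding
that removes the symmetries. The second takes a congruence result and three
tables of process equations.

This paper replaces the rewriting by counting, and uses no result of~\cite{oa}.
The basis theorem is proved exactly as stated there (Theorem~\ref{thm:basis}).
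The full abstraction theorem cannot be proved as stated, because its ``only if''
half is false for some semirings (Proposition~\ref{prop:counter}). The argument
in~\cite{oa} gives the ``if'' half. The converse is then indicated for
idempotent semirings, and for regular rings in an extended calculus. We prove
the ``if'' half for all semirings, and the converse in the original calculus for
all idempotent and all cancellative semirings, hence for all rings
(Theorem~\ref{thm:fa}). With the extended tests we prove it for every semiring
(Proposition~\ref{prop:extended}). These comments refer to the July 2011 text
of~\cite{oa}; the journal version has not been compared with it.

\paragraph{Informal description}
Each proof has one main idea.
\begin{itemize}
\item Two orders are compatible exactly when the signed number of weak orders
  extending both is $1$, and otherwise that number is $0$. So the pairing is
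  diagonal in the coordinates that count weak extensions. These coordinates are
  unitriangular on weak orders, which gives generation, independence and the
  dual family at once.
\item An execution of $P\mid R$ is an acyclic matching of actions. Cutting it
  between $P$ and $R$ gives the pairing of the order algebra. Conversely, every
  trace is realised by a test, up to shorter traces in which the test
  synchronises with itself. These can be cancelled or avoided.
\end{itemize}

\paragraph{Outline}
Section~\ref{sec:algebras} recalls order algebras and proves the basis theorem.
Section~\ref{sec:processes} treats processes, and uses only the definitions of
Section~\ref{sec:algebras}.

\paragraph{Future work}
We do not characterise the semirings over which the original calculus is fully
abstract. The counterexample shows that regularity is not sufficient.

\paragraph{Related work}
The identity of Lemma~\ref{lem:euler} is classical. It is the value at $-1$ in
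Stanley's reciprocity theorem for order polynomials~\cite{sta70}, and we include
the usual proof by removal of minimal elements. Weak orders also provide bases
in F\'eray's work on word quasi-symmetric functions~\cite{fer}, whose generating
series are non-strict analogues of our coordinates. Ardila and Sanchez~\cite{as}
use ordered set partitions in the same way for indicator functions of poset
cones. The step taken here is to factor Beffara's pairing, group action
included, through such coordinates.

Describing executions by acyclic matchings is standard in event structure
semantics~\cite{win,cvy}, and counting them up to symmetry is studied for
concurrent games in~\cite{cp}. Traces with readiness information, the use of the
outcome $0$ to force an action, and the plan of realising traces by processes
are due to Beffara~\cite{apc,qt,oa}. Our tests are a variant of his
constructions. We have not found the counterexample, or the converse for rings
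in the original calculus, in earlier work.

\section{Order algebras}
\label{sec:algebras}

\subsection{Arenas and plays}

\begin{definition}
  An \emph{arena} $X$ is a countable set with a group $G$ of permutations of it.
  A \emph{play} $r$ is a preorder on a finite subset $|r|$, its \emph{support}.
  For finite subsets $A$ and $B$, let $G(A,B)$ be the set of bijections $A\to B$
  that are restrictions of elements of $G$. The \emph{multiplicity} $\mu(r)\ge1$
  is the number of $\varphi\in G(|r|,|r|)$ with $\varphi r=r$.
\end{definition}

On a given support we identify a play $r$ with the set of pairs $(a,b)$ such
that $a\le_rb$ and $a\ne b$, so that $r\cup s$ and $r\subseteq s$ make sense. A
play is \emph{consistent} if this relation is acyclic. We write $[\Phi]$ for $1$
if $\Phi$ holds and $0$ otherwise.

\subsection{Linear combinations}

Fix a commutative semiring $\Scal$. It is \emph{idempotent} if $1+1=1$, and
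\emph{cancellative} if $x+z=y+z$ implies $x=y$. It is \emph{regular} if $nx=ny$
implies $x=y$ for all integers $n\ge1$, and \emph{rational} if all these
integers are invertible.

Let $\mathcal C(X)$ be the free $\Scal$-semimodule on plays. In~\cite{oa} the
synchronisation of $r$ and $s$ is $\mu(s)$ times the sum of the preorders
generated by $r\cup s'$, over the plays $s'$ in the orbit of $s$ with support
$|r|$. Its outcome counts the consistent summands. Each $s'$ is $\varphi s$ for
exactly $\mu(s)$ bijections $\varphi$, so this outcome is
\begin{equation}\label{eq:pairing}
  \pair rs=\#\{\varphi\in G(|s|,|r|) : r\cup\varphi s\text{ is acyclic}\}.
\end{equation}
This number depends only on the orbits of $r$ and $s$. We extend it bilinearly
to $\mathcal C(X)$.

\begin{definition}
  Write $u\approx v$ if $\pair us=\pair vs$ for all plays $s$. The \emph{order
  algebra} $\mathcal A(X)$ is the quotient $\mathcal C(X)/{\approx}$.
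\end{definition}

\subsection{Bases}

A \emph{basis} is a family of which every element is a linear combination in
exactly one way. A \emph{weak total order} $w$ on a finite set $A$ is given by a
sequence of non-empty blocks $B_1,\dots,B_k$ that partition $A$, with $a<b$ when
the block of $a$ precedes that of $b$. Its sign is $\sgn w=(-1)^{\#A-k}$. Total
orders have sign $1$.

\begin{lemma}\label{lem:euler}
  For every relation $R$ on a finite set $A$, summing over the weak total orders
  on $A$,
  \begin{equation}\label{eq:euler}
    \sum_{w\supseteq R}\sgn w=[R\text{ is acyclic}].
  \end{equation}
\end{lemma}
\begin{proof}
  If $R$ has a cycle, the sum is empty. Otherwise we use induction on $\#A$, the
  case $A=\emptyset$ being clear. The set $M$ of points without an
  $R$-predecessor is not empty. We have $w\supseteq R$ if and only if
  $B_1\subseteq M$ and the remaining blocks extend the restriction of $R$ to
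  $A\setminus B_1$. By induction the sum is
  $\sum_{\emptyset\ne B_1\subseteq M}(-1)^{\#B_1-1}=1$.
\end{proof}

In the rest of this section we are in one of two cases:
\begin{itemize}
\item $\Scal$ is a regular ring, and the \emph{base plays} are the weak total
  orders;
\item $\Scal$ is idempotent, and the \emph{base plays} are the total orders.
\end{itemize}
In both cases \eqref{eq:euler} holds in $\Scal$ with $w$ ranging over base
plays. In the second case it just says that $R$ is acyclic if and only if some
total order contains it. Choose representatives $(b_i)_{i\in I}$ of the orbits
of base plays. Define scalars $\kappa_i$ and linear forms $c_i$ by
\[
  \kappa_i=\sgn(b_i)\,\mu(b_i),\qquad
  c_i(r)=\#\{w\text{ in the orbit of }b_i : |w|=|r|,\ w\supseteq r\}.
\]
For each $r$, only finitely many $c_i(r)$ are non-zero.

\begin{lemma}\label{lem:diag}
  For all $u,v\in\mathcal C(X)$ we have
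  $\pair uv=\sum_i\kappa_i\,c_i(u)\,c_i(v)$.
\end{lemma}
\begin{proof}
  For plays $r$ and $s$, substituting \eqref{eq:euler} in \eqref{eq:pairing}
  gives
  \[
    \pair rs=\sum_{w\supseteq r}\sgn(w)\;
    \#\{\varphi\in G(|s|,|r|) : \varphi^{-1}w\supseteq s\}.
  \]
  The orbit of $b_i$ contributes $c_i(r)$ plays $w$. For each of them,
  $\varphi^{-1}w$ runs $\mu(b_i)$ times through the plays of that orbit with
  support $|s|$. So the inner cardinal is $\mu(b_i)\,c_i(s)$.
\end{proof}

\begin{example}
  Take two points and no symmetry. On the three weak orders (unordered, $a<b$,
  $b<a$) the lemma reads
  \[
    \begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}=
    \begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix}
    \begin{pmatrix}-1&0&0\\0&1&0\\0&0&1\end{pmatrix}
    \begin{pmatrix}1&0&0\\1&1&0\\1&0&1\end{pmatrix}.
  \]
\end{example}

\begin{theorem}\label{thm:basis}
  Let $X$ be an arena. If $\Scal$ is idempotent, the orbits of totally ordered
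  plays form a basis $(b_i)$ of $\mathcal A(X)$. If $\Scal$ is a regular ring,
  the orbits of weakly totally ordered plays do. In both cases, if $\Scal$ is
  rational, there are vectors $b_j^*$ with $\pair{b_i}{b_j^*}=[i=j]$.
\end{theorem}
\begin{proof}
  Let $\mathcal B\subseteq\mathcal C(X)$ be the span of the $b_i$, and let
  $c=(c_i):\mathcal C(X)\to\Scal^{(I)}$. We have $c_i(b_i)=1$. If $j\ne i$ and
  $c_j(b_i)\ne0$, then the supports of $b_i$ and $b_j$ are in the same orbit and
  $b_j$ has more comparable pairs than $b_i$. So the matrix of $c$ on
  $\mathcal B$ is a direct sum of finite unitriangular blocks, and for total
  orders it is the identity. In both cases $c$ maps $\mathcal B$ bijectively
  onto $\Scal^{(I)}$.

  Let $d_k\in\mathcal B$ be the preimage of the $k$-th unit vector.
  Lemma~\ref{lem:diag} gives $\pair u{d_k}=\kappa_kc_k(u)$. The factor
  $\kappa_k$ can be cancelled, by regularity or because it is $1$. So
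  $u\approx v$ implies $c(u)=c(v)$, and the same lemma gives the converse. Hence
  every class of $\approx$ meets $\mathcal B$ exactly once, that is, $(b_i)$ is
  a basis.

  If $\Scal$ is rational, write $d_k=\sum_jm_{kj}b_j$ and put
  $b_j^*=\sum_km_{kj}\kappa_k^{-1}d_k$. This sum is finite because the blocks
  are. Then $\pair{b_i}{b_j^*}=\sum_kc_k(b_i)\,m_{kj}=[i=j]$, since $(m_{kj})$
  is the inverse of the matrix of $c$.
\end{proof}

\section{Interpretation of process calculi}
\label{sec:processes}

From now on $\Scal$ is again an arbitrary commutative semiring.

\subsection{Quantitative testing}

We recall the calculus of~\cite{oa}. Terms are given by
\[
  P,Q::=\lambda\quad\big|\quad\alpha_1.P_1+\dots+\alpha_n.P_n
  \quad\big|\quad (P\mid Q)\quad\big|\quad(\nu x)P ,
\]
where $\lambda\in\Scal$ is an \emph{outcome} and the sum is a \emph{branching}.
An \emph{action} $\alpha=x^\varepsilon(y)$ has a subject $x$, a polarity
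$\varepsilon=\pm$ and an object $y$, which it binds. It \emph{prefixes}
everything in its continuation. We write $x(y)$ and $\bar x(y)$ for the two
polarities and omit unused objects. Bound names are distinct from each other and
from free names. Occurrences of actions are told apart by distinct
\emph{locations} in $\Nat$, and ``action'' always means such an occurrence.

A branching can fire one of its actions and become its continuation. This
transition is \emph{visible} and is labelled by the action. If $P$ and $Q$ fire
$x^\varepsilon(y)$ and $x^{-\varepsilon}(z)$ and become $P'$ and $Q'$, then
$P\mid Q$ has an \emph{internal} transition to $(\nu y)(P'\mid Q'[y/z])$,
labelled by the pair of actions. Transitions propagate through parallel
composition, and through $(\nu x)$ unless they are visible with subject $x$.

\begin{definition}
  An \emph{interaction} of $P$ is a sequence of labels that $P$ can perform. Two
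  labels are \emph{independent} if no action of one prefixes an action of the
  other. A \emph{pre-trace} $\rho$ is a class of interactions modulo the
  exchange of adjacent independent labels. Its \emph{causal order} puts one
  label below another if it comes first in every member of the class. Its
  \emph{weight} $\wt\rho$ is the product of the unprefixed outcomes of the
  reduct. It is \emph{stable} if the reduct has no internal transition, and it
  is a \emph{run} if moreover it has no visible label.

  Let $\out P$ be the sum of the weights of the runs of $P$. Write $P\simeq Q$
  if $\out{P\mid R}=\out{Q\mid R}$ for all terms $R$.
\end{definition}

\subsection{Decomposition of interactions}

We first describe pre-traces without reference to transitions. A \emph{slice} of
$P$ is a set $F$ of actions that contains the prefixes of its members and at
most one action of each branching. A subterm is \emph{exposed} if all its
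prefixes are in $F$. The \emph{offers} are the actions of the exposed branchings
that $F$ does not meet.

Let $\rho$ be a partition of $F$ into singletons and pairs. A name is
\emph{known} if it is free in $P$ or is the object of a singleton. Two actions
are \emph{dual} if they have opposite polarities and their subjects are equal or
are the two objects of a pair of $\rho$. For blocks $a$ and $b$, write $a\to b$
if an action of $a$ prefixes an action of $b$.

\begin{lemma}\label{lem:static}
  Taking sets of labels identifies the pre-traces of $P$ with the partitions
  $\rho$ of slices into singletons and pairs such that
  \begin{enumerate}
  \item[(a)] each singleton has a known subject, and each pair consists of dual
    actions;
  \item[(b)] the relation $\to$ is acyclic (in particular it has no loop).
  \end{enumerate}
  The causal order is generated by $\to$, the weight is the product of the
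  exposed outcomes, and $\rho$ is stable if and only if no two offers from
  different branchings are dual.
\end{lemma}
\begin{proof}
  The transition rules preserve the following invariant. The actions fired so
  far form a slice $F$, partitioned by the labels. The reduct is built, by
  parallel composition and hiding, from the exposed outcomes and the exposed
  branchings that $F$ does not meet. The two objects of each pair have become
  one hidden name, and a subject of an offer is free in the reduct exactly when
  it is known. Hence the possible next labels are the offers with a known
  subject and the pairs of dual offers from different branchings. This proves
  the claims on weight and stability.

  It also shows that the interactions are exactly the enumerations, compatible
  with $\to$, of the partitions that satisfy (a) and (b). Here we use that an
  action binding a subject prefixes its uses, so condition (a) for a block
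  involves only earlier blocks. The enumerations of one partition are the linear
  extensions of a finite order. Their intersection is that order, and they are
  connected by exchanges of adjacent incomparable blocks, which are independent
  labels.
\end{proof}

\subsection{An order algebraic model}

Fix a finite set $N$ containing the free names of the terms to be compared. Any
other free name of a test can be hidden without changing the result, so we
assume that all free names are in $N$.

\begin{definition}
  A \emph{channel} is a word $a\cdot\varepsilon_1n_1\cdots\varepsilon_kn_k$ with
  $a\in N$, $k\ge0$ and $n_i\in\Nat$. A channel of the form
  $x\cdot\varepsilon n$ is also called an \emph{event}, with subject $x$ and
  polarity $\varepsilon$. A \emph{port} $p=x\cdot\varepsilon$ consists of a
  channel and a polarity, and has two \emph{marks} $p\bot$ and $p\top$. The
  arena $E$ consists of the events and the marks. Its group $G$ is generated by
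  the maps that, for one port $p$ and one permutation $\sigma$ of $\Nat$,
  replace the initial segment $pn$ by $p\sigma(n)$ in all words.

  A \emph{trace} is a play with the following data and no other relations:
  \begin{itemize}
  \item a finite partially ordered set $V$ of events, in which the subject of
    each event is in $N$ or is a smaller event;
  \item the marks of all ports on the channels in $N\cup V$, with $p\bot<p\top$
    for some of these ports, which are called \emph{ready}.
  \end{itemize}
  The linear map $u\mapsto\bar u$ reverses all polarities and exchanges $\bot$
  with $\top$.
\end{definition}

The group maps traces to traces, and the bar maps orbits to orbits. The
bijections that $G$ induces between the supports of two traces correspond to the
bijections between their events that preserve polarities and subjects, $N$ being
fixed. Indeed, such a bijection is realised by renumbering the words one level
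at a time, and it determines the images of the marks.

Let $\rho$ be a stable pre-trace. Represent each singleton $x^\varepsilon(y)$ at
location $n$, and also its object $y$, by the event $x\cdot\varepsilon n$. The
trace $\rho^*$ has these events, with the causal order. Its port
$x\cdot\varepsilon$ is ready when some offer has subject $x$ and polarity
$\varepsilon$. The \emph{translation} of $P$ is
\begin{equation}\label{eq:sem}
  \sem P=\sum_{\rho\text{ stable}}\wt(\rho)\,\rho^*\ \in\mathcal C(E).
\end{equation}

\begin{remark}
  This is the translation of~\cite{oa}, which is defined there in two steps.
  First, each branching $\sum_i\alpha_i.P_i$ is replaced by the formal sum of
  $\sum_i\alpha_i.0$ and of the terms
  \[
    \hat\alpha_i.P_i=(\nu z)\bigl(\alpha_i.(P_i\mid z.1)\mid z.0\mid\bar z.1\bigr),
  \]
  and the result is expanded linearly. Second, each term of the expansion is
  sent to the sum of the $\rho^*$ over its \emph{exhaustive} pre-traces. These
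  fire every hatted action and its $z.1$, fire no $\alpha.0$, and leave no
  $\alpha.0$ and $\bar\alpha.0$ in parallel.

  The expansion has one term for each slice $F$. In it the actions of $F$ are
  hatted and the offers are followed by $0$, and its coefficient is the product
  of the exposed outcomes. By Lemma~\ref{lem:static}, its exhaustive pre-traces
  are the stable pre-traces of $P$ with slice $F$, completed by one pair on $z$
  for each hat. These pairs are causally maximal, so they do not affect
  $\rho^*$, and the total is~\eqref{eq:sem}.
\end{remark}

\begin{proposition}\label{prop:adequacy}
  For all terms $P$ and $R$ we have
  $\out{P\mid R}=\pair{\sem P}{\overline{\sem R}}$.
\end{proposition}
\begin{proof}
  Take a partition of a slice of $P\mid R$ into pairs, and cut every pair that
  has one action on each side. The result is a partition $\rho$ for $P$, a
  partition $\pi$ for $R$, and a bijection $\varphi$ from the singletons of
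  $\pi$ to those of $\rho$. Every such triple arises exactly once, and the
  weights multiply. We translate the conditions of Lemma~\ref{lem:static} for
  being a run.
  \begin{itemize}
  \item Duality within one side does not depend on $\varphi$. Actions on
    different sides are dual when their polarities are opposite and their
    subjects are the same free name or are objects matched by $\varphi$. So (a)
    holds if and only if it holds for $\rho$ and $\pi$, and $\varphi$ reverses
    polarities and preserves subjects.
  \item A cycle of $\to$ can change sides only at a cut pair. So (b) holds if
    and only if it holds for $\rho$ and $\pi$, and their causal orders on
    singletons, identified by $\varphi$, have an acyclic union.
  \item Stability holds if and only if $\rho$ and $\pi$ are stable and no offer
    of one is dual to an offer of the other. Two such offers exist exactly when
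    some port $p$ has $p\bot<p\top$ in $\rho^*$ and $p\top<p\bot$ in
    $\varphi\overline{\pi^*}$.
  \end{itemize}
  So the runs correspond to the triples where $\rho$ and $\pi$ are stable
  pre-traces, $\varphi\in G(|\overline{\pi^*}|,|\rho^*|)$, and
  $\rho^*\cup\varphi\overline{\pi^*}$ is acyclic. We conclude
  by~\eqref{eq:pairing}.
\end{proof}

This gives soundness. For the converse there are two things to show: the plays
$\bar t$, for $t$ a trace, are enough to decide $\approx$, and they can be
realised by tests.

\begin{lemma}\label{lem:traces}
  Let $u$ and $v$ be linear combinations of traces. If
  $\pair u{\bar t}=\pair v{\bar t}$ for every trace $t$, then $u\approx v$.
\end{lemma}
\begin{proof}
  We prove $\pair us=\pair vs$ for each play $s$. We may assume that $s$ is
  consistent and that its support $D$ is that of a trace, since otherwise both
  sides are $0$. Let $T$ be the finite set of traces with support $D$, and let
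  $T_s=\{r\in T : r\cup s\text{ is acyclic}\}$. Write $u=\sum_ru_rr$, and for
  $Y\subseteq T$ put
  \[
    m(Y)=\sum_ru_r\,\#\{\varphi\in G(D,|r|) : \varphi^{-1}r\in Y\}.
  \]
  Define $m'$ likewise from $v$. These set functions are additive, and we must
  show $m(T_s)=m'(T_s)$. If they agree on $Y$, $Z$ and $Y\cap Z$, then they
  agree on $Y\cup Z$, with no need for subtraction:
  \begin{align*}
    m(Y\cup Z)&=m'(Y)+m(Z\setminus Y)
      =m'(Y\setminus Z)+m(Y\cap Z)+m(Z\setminus Y)\\
      &=m'(Y\setminus Z)+m(Z)=m'(Y\cup Z).
  \end{align*}

  Call a port $p$ \emph{clean} in $s$ if its marks are incomparable with all
  other points and $p\bot\not<p\top$. We use induction on the number of unclean
  ports. If there is none, add to $s$ the relations that put each event above
  its subject, when that subject is an event. Every trace contains them, so
  $T_s$ does not change. The result is cyclic, and then $T_s=\emptyset$, or it
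  generates a play $\bar t$, and then the hypothesis applies.

  Otherwise let $p$ be unclean. Obtain $s_0$ from $s$ by deleting all relations
  that involve a mark of $p$. Obtain $s_1\supseteq s_0$ in the same way from the
  transitive closure of $s\cup\{p\bot<p\top\}$. Let $s_i'$ be $s_i$ with
  $p\top<p\bot$ added, so that $T_{s_i'}$ consists of the traces of $T_{s_i}$ in
  which $p$ is not ready. A trace $r$ relates the marks of $p$ to no other
  point, so by transitivity they can be skipped in a cycle. This gives:
  \begin{itemize}
  \item if $p$ is not ready in $r$, then $r\in T_s$ if and only if
    $r\in T_{s_0}$;
  \item if $p$ is ready in $r$, then $r\in T_s$ if and only if
    $p\top\not<_sp\bot$ and $r\in T_{s_1}$.
  \end{itemize}
  So $T_s=T_{s_0'}$ if $p\top<_sp\bot$. Otherwise $T_s=T_{s_0'}\cup T_{s_1}$ and
  $T_{s_0'}\cap T_{s_1}=T_{s_1'}$. In each case the plays on the right-hand
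  sides are consistent and have fewer unclean ports than $s$, which concludes
  the induction.
\end{proof}

\begin{lemma}\label{lem:define}
  For every trace $t$ there is a term $R_t$ such that $\sem{R_t}$ is the sum of
  a trace in the orbit of $t$ and of traces with fewer events. If the events of
  $t$ are totally ordered, the latter do not occur.
\end{lemma}
\begin{proof}
  Add a greatest element $\omega$ to the ordered set $V$ of events of $t$. Take
  fresh names $g_f$ and $h_{df}$, for $f\in V\cup\{\omega\}$ and $d<f$. Let
  $W_f$ be the sequence of the prefixes $h_{df}$ for $d<f$, in any order. Use
  the events as bound names, write $\prod$ for parallel composition, and read
  empty sums and products as $1$. For $x\in N\cup V$ put
  \begin{align*}
    C_x&=\Bigl(\sum_{x\cdot\varepsilon\text{ ready}}x^\varepsilon.0\Bigr)
      \;\Big|\prod_{e=x\cdot\varepsilon n\in V}
      g_e.\,x^\varepsilon(e).\Bigl(C_e\;\Big|\prod_{f>e}\bar h_{ef}.1\Bigr),\\
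    K&=g_\omega.1\;\mid\;\bar g_\omega.0\;\Big|
      \prod_{f\in V\cup\{\omega\}}W_f\,\bar g_f.1,\\
    R_t&=(\nu g\,h)\Bigl(K\;\Big|\prod_{a\in N}C_a\Bigr).
  \end{align*}
  Thus the scheduler $K$ releases an event once all smaller events have
  occurred. We identify $e\in V$ with the action that binds it.

  A stable pre-trace of non-zero weight fires no action followed by $0$. By
  stability it then pairs $g_\omega.1$ with the action after $W_\omega$. This
  forces all the $h_{e\omega}$, hence all events, all $g_e$ and all $h_{df}$.
  Each action on a name $g_f$ or $h_{df}$ now has only one possible partner. So
  the only freedom is to pair events with each other, and doing so leaves fewer
  singletons. Since $d<f$ gives a path $d\to h_{df}\to g_f\to f$, condition (b)
  forbids pairing two comparable events.

  It remains to examine the partition $\rho$ in which all events are singletons.
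  It satisfies (a). Give level $f$ to the pairs on $h_{df}$ and $g_f$, and to
  the event $f$. Every arrow either raises the level strictly or moves forward
  in the sequence $W_f,g_f,f$. So (b) holds, and the causal order on events is
  exactly that of $t$. The offers are $\bar g_\omega.0$ and the sums in the
  $C_x$, and different branchings among these have different subjects. Hence
  $\rho$ is stable, it has weight $1$, and $\rho^*$ is $t$ up to renumbering.
\end{proof}

\begin{theorem}\label{thm:fa}
  Let $P$ and $Q$ be terms. If $\sem P$ and $\sem Q$ are equal in
  $\mathcal A(E)$, then $P\simeq Q$. The converse holds if $\Scal$ is
  cancellative or idempotent.
\end{theorem}
\begin{proof}
  The first claim follows from Proposition~\ref{prop:adequacy}. Suppose
  $P\simeq Q$. By that proposition, $\sem P$ and $\sem Q$ have the same pairing
  with every $\overline{\sem{R_t}}$. By Lemma~\ref{lem:traces} it is enough to
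  show that they have the same pairing with every $\bar t$.

  If $\Scal$ is cancellative, this follows from Lemma~\ref{lem:define} by
  induction on the number of events of $t$, cancelling the shorter traces. If
  $\Scal$ is idempotent, that lemma gives it directly when the events of $t$ are
  totally ordered. For general $t$, let $t'$ range over the traces obtained by
  extending the order on events to a total one. An acyclic relation extends to a
  total order and $1+1=1$, so $\pair r{\bar t}=\sum_{t'}\pair r{\overline{t'}}$
  for every trace $r$. This concludes the proof.
\end{proof}

\subsection{Consequences for other semirings}

Theorem~\ref{thm:fa} covers all rings, the natural numbers, and the idempotent
semirings used in~\cite{oa} for may and must testing. Its hypothesis served only
to deal with tests that synchronise with themselves. The operator $\parallel$
of~\cite{qt}, which has the rules of parallel composition except
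synchronisation, removes that problem.

\begin{proposition}\label{prop:extended}
  Over every commutative semiring, $\sem P\approx\sem Q$ if and only if
  $\out{P\mid R}=\out{Q\mid R}$ for all tests $R$ that may use $\parallel$.
\end{proposition}
\begin{proof}
  Declare two actions not to be dual when the operator that separates them is
  $\parallel$. Lemma~\ref{lem:static} and Proposition~\ref{prop:adequacy} then
  hold with the same proofs, which gives one direction. In $R_t$, use
  $\parallel$ for all compositions inside $\prod_aC_a$. No two events can now be
  paired, while every action on a name $g_f$ or $h_{df}$ keeps its partner in
  $K$. So $\sem{R_t}$ is $t$ up to renumbering, and Lemma~\ref{lem:traces} gives
  the other direction.
\end{proof}

In the original calculus, some hypothesis on $\Scal$ is necessary.

\begin{proposition}\label{prop:counter}
  Over the regular semiring $\Nat\cup\{\infty\}$, with $0\cdot\infty=0$, there
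  are terms $P\simeq Q$ whose translations differ in $\mathcal A(E)$.
\end{proposition}
\begin{proof}
  Let $U\oplus U'=(\nu z)(z.U\mid z.U'\mid\bar z.1)$, so that
  $\sem{U\oplus U'}=\sem U+\sem{U'}$. With $M_x=x.0+\bar x.0$, and bound names
  renamed apart, put
  \begin{align*}
    P&=\infty\oplus\bigl(a(x).M_x\mid\bar a(y).M_y\bigr),\\
    Q&=\infty\oplus\bigl(a(x).(M_x\mid\bar a(y).M_y)
        +\bar a(y).(M_y\mid a(x).M_x)\bigr).
  \end{align*}
  If $a$ and $\bar a$ synchronise in $P$, stability forces $M_x$ and $M_y$ to
  synchronise too, which gives weight $0$. So, up to renumbering,
  \[
    \sem P=\infty\,r_0+u+r,\qquad \sem Q=\infty\,r_0+r_1+u+r_<+r_> .
  \]
  Here $r_0$ and $r_1$ have no event, $r_0$ has no ready port, and $u$ is the
  same sum of two one-event traces in both terms. The traces $r$, $r_<$ and
  $r_>$ have the two events $a(x)$ and $\bar a(y)$, unordered in $r$ and ordered
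  in the two possible ways in the others. Their ready ports are the four ports
  on $x$ and $y$. Pairing with the discrete order on $|r|$ gives $1$ for
  $\sem P$ and $2$ for $\sem Q$, so the translations differ.

  Now let $R$ be any test, and apply Proposition~\ref{prop:adequacy}. The
  pairing of $r_0$ with $\overline{\sem R}$ is $\out R$. If $\out R\ne0$, both
  $\out{P\mid R}$ and $\out{Q\mid R}$ are $\infty$. Otherwise $R$ has no run of
  non-zero weight, so $r_0$ and $r_1$ contribute nothing. It is then enough to
  show that $r$ and $r_<+r_>$ have the same pairing with $\overline{\pi^*}$, for
  each stable pre-trace $\pi$ of $R$ of non-zero weight.

  These pairings can differ only if $\pi$ has exactly two singletons, of the
  form $a(x')$ and $\bar a(y')$, that are causally incomparable, and no offer
  has subject $x'$ or $y'$. In that case, merge the two singletons into a pair.
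  Condition (a) still holds. Condition (b) holds because they were incomparable.
  Stability is preserved because the only new dualities concern $x'$ and $y'$.
  By Lemma~\ref{lem:static} we obtain a run of $R$ of non-zero weight, a
  contradiction. Hence $P\simeq Q$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{as}
F.~Ardila and M.~Sanchez.
Valuations and the Hopf monoid of generalized permutahedra.
arXiv:2010.11178.

\bibitem{apc}
E.~Beffara.
An algebraic process calculus.
In \emph{Proceedings of LICS}, 2008.

\bibitem{qt}
E.~Beffara.
Quantitative testing semantics for non-interleaving.
arXiv:0906.3994.

\bibitem{oa}
E.~Beffara.
Order algebras: a quantitative model of interaction.
arXiv:0911.0630, text dated July 7, 2011.
Journal version in \emph{Mathematical Structures in Computer Science},
doi:10.1017/S0960129516000360.

\bibitem{cp}
P.~Clairambault and H.~Paquet.
The quantitative collapse of concurrent games with symmetry.
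arXiv:2107.03155.

\bibitem{cvy}
S.~Crafa, D.~Varacca and N.~Yoshida.
Compositional event structure semantics for the internal $\pi$-calculus.
In \emph{Proceedings of CONCUR}, 2007.

\bibitem{fer}
V.~F\'eray.
Cyclic inclusion-exclusion.
arXiv:1410.1772.

\bibitem{sta70}
R.~P. Stanley.
A chromatic-like polynomial for ordered sets.
In \emph{Proceedings of the Second Chapel Hill Conference on Combinatorial
Mathematics and its Applications}, 1970.

\bibitem{win}
G.~Winskel.
Event structure semantics for CCS and related languages.
In \emph{Proceedings of ICALP}, 1982.

\end{thebibliography}

\end{document}
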